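\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\spn}{span}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{Group Invariance and the Convolution Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
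\maketitle

\begin{abstract}
A compact group of orthogonal transformations orders a Euclidean space by
inclusion of the convex hulls of its orbits. Eaton and Perlman proved in 1977
that, for reflection groups, the functions that decrease in this order are
closed under convolution. Does their theorem extend to all group induced cone
orderings, and in particular to the orderings of matrices by eigenvalues and by
singular values? This article shows that it does not. For real symmetric
$p\times p$ matrices it holds exactly when $p\le 2$, and for real $p\times q$
matrices exactly when $\min(p,q)=1$. It also fails for the isotropy
representation of every irreducible symmetric space of rank at least three.
On the other hand, it holds for every cone ordering when one of the two factors
is Gaussian. So under Gaussian noise every test with a decreasing acceptance
region, convex or not, has monotone power.
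\end{abstract}

\section{Introduction}

A stronger signal ought to be easier to detect. On the real line this
expectation is justified by a theorem of \citet{wintner}: the convolution of
two symmetric unimodal functions is symmetric and unimodal. In higher
dimensions we must first decide what ``stronger'' means, and the symmetries of
the problem suggest an answer. If a compact group $G$ acts orthogonally, then
$x$ is weaker than $y$ when it is an average of points in the orbit of $y$.
Functions that decrease in this order take the place of symmetric unimodal
ones.

\citet{eatonperlman77} extended Wintner's theorem to every group generated by
reflections. Their result is known as the \emph{convolution theorem}. The
groups that act on matrices in multivariate analysis are usually not reflection
groups, but their orderings look very much the same. \citet{eaton84,eaton87}
isolated the shared structure under the name \emph{group induced cone ordering}
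and took up the problem of how far the convolution theorem extends. This
article is concerned with the following questions.
\begin{enumerate}
\item Does the convolution theorem hold for every cone ordering?
\item Does it hold for eigenvalues, or for singular values?
\item Does it hold when the noise is Gaussian?
\end{enumerate}
The answer to the first is no. The answer to the second is also no, except in
the dimensions already covered by Eaton and Perlman. The answer to the third is
yes, for every cone ordering.

Our starting point is the device behind the theory of computational sufficiency
of \citet{vu}. An invariant convex function cannot increase under averaging
over the group, so a single averaging map can handle an entire class of
procedures. The procedures considered here are not convex. However, the
quantity that decides the Gaussian problem turns out to be the curvature of an
orbit, and it enters through a function that is convex and invariant under a
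stabilizer subgroup. Averaging over that subgroup settles the problem for all
tests at once. For general noise the same curvature enters through a measure
that need not be monotone under averaging, and this is the source of the
counterexamples.

Section~\ref{sec:example} describes the phenomenon for $3\times3$ matrices and
reviews earlier work. Definitions are collected in
Section~\ref{sec:definitions}. Section~\ref{sec:obstruction} derives a
necessary condition for the convolution theorem and uses it to answer the first
two questions. Section~\ref{sec:gaussian} answers the third, and
Section~\ref{sec:discussion} describes what remains open.

\section{A motivating example}
\label{sec:example}

\subsection{Two orderings of matrices}

Let $O(p)$ act by conjugation on the space $\Sym_p$ of real symmetric matrices.
Then $x$ is an average over the orbit of $y$ if and only if the eigenvalues of
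$x$ are majorized by those of $y$. Similarly, let $O(p)\times O(q)$ act on
$\Real^{p\times q}$ by left and right multiplication. The resulting order is
weak majorization of singular values \citep[see][]{eaton87}. Both spaces carry
the trace inner product.

Suppose that we observe a signal matrix $\theta$ plus noise, and test
$\theta=0$. A test based on one invariant norm has a convex acceptance region.
A more cautious test might reject only when the operator norm and the nuclear
norm are both large. Its acceptance region is a union of two convex sets. It is
still decreasing, and we would like to know whether the power increases with
$\theta$.

\subsection{Sums of rank one matrices}

For large $R$, consider
\[
  x=\diag(2R-2,\,1,\,1) \quad\text{and}\quad y=\diag(2R-2,\,2,\,0)\,.
\]
The matrix $x$ is the average of two conjugates of $y$, so it is the weaker
signal. Now $y$ is a sum of two positive semidefinite matrices of rank one and
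norm $R$. The matrix $x$ has rank three, and is not such a sum. So if we
convolve the uniform measure on the orbit of $\diag(R,0,0)$ with itself, then
we find mass near $y$ and none near $x$.

This is not yet a counterexample, because an orbit is not a decreasing set.
Its convex hull is decreasing, but filling in the hull destroys the effect. The
remedy is to bury almost all of the hull inside a Euclidean ball, leaving only
a thin ridge along the orbit exposed. The ball can hardly tell $x$ from $y$,
since their norms differ by $O(1/R)$. The ridge can.

\subsection{Convexity, reflections, and Gaussian noise}

Earlier positive results rest on either convexity or reflections.
\citet{anderson} and \citet{mudholkar} showed that the convolution of two
invariant functions with convex upper level sets is decreasing. Mudholkar's
theorem holds for every compact group, and \citet{eatonperlman74} used convexity
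to obtain Schur-convex power functions in multivariate analysis of variance.
Without convexity, \citet{marshallolkin} treated the permutation group and
\citet{eatonperlman77} treated all reflection groups.

The closest earlier work is the converse of \citet{fernando}. He proved that a
finite group satisfying the convolution theorem must be a reflection group, and
that in general such a representation is the direct sum of a finite reflection
representation and a polar one. Polar representations of connected groups have
the same orbits as isotropy representations of symmetric spaces \citep{dadok}.
The two matrix actions above are polar, so Fernando's theorem does not decide
them. To our knowledge they have remained undecided.

For Gaussian noise, \citet{sniady} coupled the singular values of two perturbed
complex square matrices so as to preserve their coordinatewise order, and
\citet{banks} did the same for real matrices. Those results concern a different
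order, but the idea of following an order along the heat flow is one that we
borrow from them.

\section{Group majorization}
\label{sec:definitions}

Let $\X$ be a Euclidean space and $G$ a compact subgroup of its orthogonal
group. Write
\[
  x\preceq_G y \iff x\in\conv(Gy)\,.
\]
The set $\conv(Gy)$ is the \emph{orbitope} of $y$. Equivalently, $x=Ay$ for an
\emph{averaging map} $A=\sum_i\lambda_ig_i$, a finite convex combination of
elements of $G$. A function $f$ is \emph{decreasing} if $x\preceq_G y$ implies
$f(x)\ge f(y)$, and a set is decreasing if its indicator is. Invariant convex
sets are decreasing, and so are their unions.

\begin{definition}
$G$ has the \emph{convolution property} if $f_1*f_2$ is decreasing whenever
$f_1$ and $f_2$ are nonnegative, bounded, integrable and decreasing.
\end{definition}

The theorem of \citet{eatonperlman77} states that every closed group generated
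by reflections has this property. Note that the property depends on $G$ only
through its orbits.

\begin{definition}[\citealp{eaton84}]
$G$ induces a \emph{cone ordering} if there is a closed convex cone $D$ that
meets every orbit and satisfies
\begin{equation}
  \label{eq:cone}
  \ip{a}{gb}\le\ip{a}{b}\quad\text{for all } a,b\in D \text{ and } g\in G\,.
\end{equation}
\end{definition}

Both matrix actions induce cone orderings. The cone consists of diagonal
matrices with ordered (and, for singular values, nonnegative) entries, and
\eqref{eq:cone} is the trace inequality of Fan or of von Neumann.

We will need some notation for the shape of an orbit. Fix a unit vector $w$.
Its orbit $M=Gw$ is a compact smooth submanifold of the unit sphere. Let $T$ be
its tangent space at $w$, let $N=T^\perp$, and let $H$ be the stabilizer of $w$.
Near $w$, the orbit is a graph
\begin{equation}
  \label{eq:graph}
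  w+z-Q(z)+O(\norm{z}^3)\,,\qquad z\in T\,,
\end{equation}
where $Q:T\to N$ is quadratic and the remainder lies in $N$. Up to a constant
factor, $Q$ is the second fundamental form. The group $H$ preserves $T$ and $N$
and commutes with $Q$. Since $M$ lies in the unit sphere,
\begin{equation}
  \label{eq:radial}
  \ip{Q(z)}{w}=\norm{z}^2/2\,.
\end{equation}
In particular, $Q$ is a proper map and its range is closed.

\section{Curvature as an obstruction}
\label{sec:obstruction}

Let $k=\dim T$, and let $\kappa$ be the image under $Q$ of Lebesgue measure on
$T$. Write $B(a,r)$ for a closed ball in $N$ and $v(r)$ for its volume. We will
show that the convolution property forces $\kappa$ to be roughly decreasing
with respect to $H$.

\subsection{Hiding an orbitope in a ball}

Let $U$ be the closed unit ball of $\X$. For large $R$ and fixed $L\ge1$, put
$K_L=R\conv(M)+LU$, and define
\begin{equation}
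  \label{eq:sets}
  F=RU\cup K_1\,,\qquad F'=(RU\cap K_L)\cup K_1\,,\qquad E=K_1\setminus RU\,.
\end{equation}
Each of $F$ and $F'$ is a union of two invariant convex bodies, so both are
decreasing. Both lie in $(R+1)U$, and $F'\subseteq K_L$. The set $E$ is the
ridge. We use the coordinates
\[
  u=Rw+\sqrt{R}\,z+n\,,\qquad z\in T,\ n\in N\,,
\]
in which $du=R^{k/2}\,dz\,dn$, and we call $n+Q(z)$ the \emph{offset} of $u$.
The next lemma is proved in Appendix~\ref{sec:proofs}.

\begin{lemma}
\label{lem:tube}
There is a constant $c$, depending only on $M$, such that
\begin{equation}
  \label{eq:tube}
  \dist(u,RM)\le L+c\,(R+L-\norm{u})\quad\text{for all } u\in K_L\,.
\end{equation}
Moreover, if $\norm{u-Rw}=O(\sqrt R)$ and either $\dist(u,RM)$ or the offset of
$u$ is bounded, then, uniformly as $R\to\infty$,
\begin{equation}
  \label{eq:offset}
  \dist(u,RM)=\norm{n+Q(z)}+o(1)\,.
\end{equation}
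\end{lemma}

\subsection{A necessary condition}

Fix $a,b\in N$ with $a\preceq_H b$. Then $\norm{a}\le\norm{b}$ and
$\ip{a}{w}=\ip{b}{w}$. Since $H$ fixes $w$, the averaging map that takes $b$ to
$a$ also takes $x_b=2Rw-2b$ to $x_a=2Rw-2a$. So $x_a\preceq_G x_b$. Splitting
off the ridge gives
\begin{equation}
  \label{eq:split}
  \begin{aligned}
  (1_F*1_{F'})(x)
  &=\vol\{u\in F' : x-u\in RU\}\\
  &\quad+\vol\{u\in E : x-u\in RU\cap K_L\}\\
  &\quad+\vol\{u\in E : x-u\in E\}\,.
  \end{aligned}
\end{equation}
We compare these terms at $x=x_d$ for $d\in\{a,b\}$, as $R\to\infty$.

For $u$ in any of the three sets, the parallelogram law gives
\[
  \norm{2u-x_d}^2\le 4(R+1)^2-(2R-2\norm{b})^2\le 8R(1+\norm{b})+4\,.
\]
Hence $u$ and $x_d-u$ are both within $O(\sqrt R)$ of $Rw$. Since $x_d\in N$,
we also have $\norm{z}^2\le 3+2\norm{b}$. The point $x_d-u$ has coordinates
$(-z,\,-2d-n)$, so
\begin{equation}
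  \label{eq:sum}
  (\text{offset of } u)+(\text{offset of } x_d-u)=2\,(Q(z)-d)\,.
\end{equation}
If $u\in E$, then Lemma~\ref{lem:tube} bounds the norm of its offset by $c+2$
for large $R$. By \eqref{eq:sum} and \eqref{eq:offset}, $x_d-u$ is then within a
bounded distance of $RM$, and the bound does not involve $L$. Fix $L$ larger
than this bound. The constraint $x-u\in K_L$ can now be dropped from the second
term of \eqref{eq:split}.

\paragraph{The ball.}
The first two terms now have the form $\vol\{u\in S: x_d-u\in RU\}$, where
$S\subseteq F'$ does not depend on $d$. Any such $u$ lies in $K_L$ and has
$\norm{u}\ge R-2\norm{b}$. So by Lemma~\ref{lem:tube} its coordinates $(z,n)$
lie in a bounded set that does not depend on $R$. On that set, the condition
$x_d-u\in RU$ reads
\[
  \norm{z}^2-2\ip{n}{w}-4\ip{d}{w}+\norm{2d+n}^2/R\le0\,.
\]
Because $\ip{a}{w}=\ip{b}{w}$, the conditions for $d=a$ and $d=b$ disagree only
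on a set of $(z,n)$ of volume $O(1/R)$. So the first two terms change by
$O(R^{k/2-1})$ between $x_a$ and $x_b$.

\paragraph{The ridge.}
If $u$ and $x_a-u$ are both in $E$, then both offsets have norm at most $c+2$,
and \eqref{eq:sum} gives $\norm{Q(z)-a}\le c+2$. So the third term at $x_a$ is
at most
\[
  R^{k/2}\,v(c+2)\,\kappa\big(B(a,c+2)\big)\,.
\]
For a lower bound at $x_b$, take any $z$ with $Q(z)\in B(b+w/2,1/16)$ and any
$n$ with $n+Q(z)\in B(w/2,1/8)$. By \eqref{eq:sum}, the offsets of $u$ and
$x_b-u$ both lie in $B(w/2,1/4)$. A point with bounded coordinates and an
offset $e\in B(w/2,1/4)$ is within $3/4+o(1)$ of $RM$. By \eqref{eq:radial},
its squared norm is at least $R^2+2R\ip{e}{w}>R^2$. It therefore belongs to $E$
for large $R$. So the third term at $x_b$ is at least
\[
  R^{k/2}\,v(1/8)\,\kappa\big(B(b+w/2,1/16)\big)\,.
\]

Now suppose that $1_F*1_{F'}$ is decreasing for every $R$ and $L$. Dividing by
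$R^{k/2}$ and letting $R\to\infty$ gives
\[
  v(1/8)\,\kappa\big(B(b+w/2,1/16)\big)\le v(c+2)\,\kappa\big(B(a,c+2)\big)\,.
\]
The relation $a\preceq_H b$ survives subtracting $w/2$ from both points, and it
survives dilation. Also $\kappa(\lambda S)=\lambda^{k/2}\kappa(S)$ for
$\lambda>0$. We have thus established the following.

\begin{theorem}[Curvature obstruction]
\label{thm:obstruction}
Suppose that $G$ has the convolution property, or merely that $1_F*1_{F'}$ is
decreasing for all of the sets in \eqref{eq:sets}. Then there is a constant
$C=C(G,w)$ such that
\[
  \kappa\big(B(b,\epsilon)\big)\le C\,\kappa\big(B(a,C\epsilon)\big)
  \quad\text{for all } \epsilon>0 \text{ and all } a\preceq_H b \text{ in } N\,.
\]
In particular, if $b\in Q(T)$ and $a\preceq_H b$, then $a\in Q(T)$.
\end{theorem}

The last assertion follows because the closed set $Q(T)$ is the support of
$\kappa$.

\subsection{Examples}

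In the first three examples $w=e_1e_1^T$. The space $N$ consists of block
diagonal matrices $\diag(s,V)$, where $s$ is a scalar.

\begin{example}[Eigenvalues]
\label{ex:eigen}
Let $\X=\Sym_p$ with $p\ge3$. Expanding $uu^T$ for the unit vector
$u=(\sqrt{1-\norm{\zeta}^2},\zeta)$ identifies $T$ with $\Real^{p-1}$ and gives
\[
  Q(\zeta)=\diag(\norm{\zeta}^2,\,-\zeta\zeta^T)\,.
\]
Let $b=\diag(1,-1,0,\dots,0)$ and $a=\diag(1,-\frac12,-\frac12,0,\dots,0)$.
Then $b\in Q(T)$, and $a$ is the average of $b$ and its conjugate under the
transposition of coordinates $2$ and $3$. The lower block of $a$ has rank two,
so $a\notin Q(T)$. The convolution property fails.
\end{example}

\begin{example}[Three or more singular values]
For $\X=\Real^{p\times q}$, the same expansion identifies $T$ with
$\Real^{p-1}\times\Real^{q-1}$ and gives
\[
  Q(\zeta,\eta)=\diag\big(\tfrac12(\norm{\zeta}^2+\norm{\eta}^2),\,
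  -\zeta\eta^T\big)\,.
\]
If $p,q\ge3$, then the matrices $a$ and $b$ of Example~\ref{ex:eigen} again
violate Theorem~\ref{thm:obstruction}.
\end{example}

\begin{example}[Two singular values]
\label{ex:two}
Let $p=2\le q$. Rank no longer helps, so we compare masses. Here $\zeta$ is a
scalar, and $Q$ is a map of $\Real^q$ to itself with Jacobian determinant
$\pm\zeta^{q-2}(\zeta^2-\norm{\eta}^2)$. Fix a unit vector $e\in\Real^{q-1}$,
and let
\[
  b=Q(1,e)=\diag(1,-e^T)\,,\qquad a=\diag(1,-e^T/2)\,.
\]
Then $a\preceq_H b$, because $H$ can change the sign of the second row. Every
preimage of $a$ has $\zeta\ne0$ and $\zeta^2\ne\norm{\eta}^2$. So $a$ is a
regular value of a proper map, and $\kappa(B(a,C\epsilon))=O(\epsilon^q)$. In
contrast, the derivative of $Q$ at $(1,e)$ has a null vector. The preimage of
$B(b,\epsilon)$ therefore contains a box with one side of order
$\sqrt\epsilon$ and $q-1$ sides of order $\epsilon$. Thus
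$\kappa(B(b,\epsilon))$ is at least of order $\epsilon^{q-1/2}$, and the
convolution property fails. The case $q=2\le p$ follows by transposition.
\end{example}

The remaining cases have the orbits of reflection groups. When $\min(p,q)=1$
the orbits are spheres. On $\Sym_2$ they are those of the full orthogonal group
of the plane of traceless matrices, and on $\Sym_1$ the action is trivial. This
answers the first two questions of the introduction.

\begin{theorem}
\label{thm:matrices}
The eigenvalue ordering of $\Sym_p$ has the convolution property if and only if
$p\le2$. The singular value ordering of $\Real^{p\times q}$ has it if and only
if $\min(p,q)=1$. In every other case it fails for the indicators of two sets,
each a union of two invariant convex bodies.
\end{theorem}

The rank argument of Example~\ref{ex:eigen} has a counterpart in the language
of root systems. Its proof is in Appendix~\ref{sec:proofs}.

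\begin{proposition}
\label{pro:symmetric}
Let $G$ be connected and act by the isotropy representation of a semisimple
symmetric space. If two simple restricted roots make an angle of $2\pi/3$, then
$G$ does not have the convolution property. In particular, the property fails
for every irreducible symmetric space of rank at least three.
\end{proposition}

\section{Gaussian noise}
\label{sec:gaussian}

The counterexamples need a ridge in the noise density as well as in the
acceptance region. We now show that, for Gaussian noise, cone orderings behave
exactly as reflection groups do.

\begin{theorem}[Gaussian convolution theorem]
\label{thm:gaussian}
Suppose that $G$ induces a cone ordering, and let $Z$ be standard normal on
$\X$. If $f$ is bounded, Borel and decreasing, then so is
$x\mapsto\E f(x+\sigma Z)$ for every $\sigma>0$.
\end{theorem}

The proof is a two-point maximum principle for the heat equation, in the manner
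of the doubling of variables for viscosity solutions \citep{cil}. It examines
the pair of points at which monotonicity is most badly violated. The following
lemma, proved in Appendix~\ref{sec:proofs}, contains everything that we need
about cone orderings. Let $\mathfrak g$ and $\mathfrak h$ be the Lie algebras
of $G$ and $H$, so that $T=\mathfrak g w$.

\begin{lemma}
\label{lem:slice}
Suppose that $G$ induces a cone ordering, and let $w$ be any unit vector.
\begin{enumerate}
\item The maximizers of $\ip{\cdot}{w}$ on any $G$-orbit lie in $N$ and form a
single $H$-orbit.
\item $H$ induces a cone ordering on $N\cap w^\perp$.
\item For $v\in N$ and $\xi\in\mathfrak g$, the component of $\xi v$ in $N$
belongs to $\mathfrak h v$.
\end{enumerate}
\end{lemma}

\subsection{Reduction to a stabilizer}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
We use induction on $\dim\X$; dimension zero is trivial. Let
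\[
  \delta(x,y)=\dist(x,\conv(Gy))\,,
\]
which is a continuous function of $(x,y)$.

\emph{Approximation.}
Integrating over level sets, we may assume that $f$ is the indicator of a
decreasing Borel set $S$. The union of the orbitopes of the points of a compact
subset of $S$ is compact, decreasing and contained in $S$. So by inner
regularity we may take $S$ to be compact and nonempty. Averaging maps are
contractions that send $S$ into itself, so $(1-j\dist(\cdot,S))_+$ is
decreasing. These functions converge to $1_S$ as $j\to\infty$. After rescaling,
it is therefore enough to treat a nonnegative, compactly supported,
$1$-Lipschitz $f$. Such a decreasing function satisfies
$f(y)-f(x)\le\delta(x,y)$.

\emph{The worst pair.}
Let $u_t(x)=\E f(x+\sqrt t\,Z)$, and fix $r,\epsilon,t_1>0$. We claim that
\begin{equation}
  \label{eq:claim}
  u_t(y)-u_t(x)-\epsilon t\le r
  \quad\text{whenever } 0\le t\le t_1 \text{ and } \delta(x,y)\le r\,.
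\end{equation}
The theorem follows on letting $r$ and $\epsilon$ tend to zero.

Suppose that \eqref{eq:claim} is false. The function $u_t$ is nonnegative and
vanishes at infinity uniformly for $t\le t_1$, and the constraint implies
$\norm{x}\le\norm{y}+r$. So the left side attains its maximum at some
$(t,x,y)$, and necessarily $t>0$. Write $u=u_t$, a smooth invariant function.
The heat equation gives $\Delta u(y)-\Delta u(x)\ge2\epsilon$. We will obtain a
contradiction by showing that
\begin{equation}
  \label{eq:goal}
  \Delta u(y)\le\Delta u(x)\,.
\end{equation}

If $\delta(x,y)<r$, then $(x,y)$ is an unconstrained local maximum of
$u(y')-u(x')$, and \eqref{eq:goal} holds. Otherwise $x=x_0+rw$, where $x_0$ is
the nearest point of $\conv(Gy)$ and $w$ is a unit vector. The point $x_0$
maximizes $\ip{\cdot}{w}$ over the orbitope, so it is a convex combination of
maximizers in $Gy$. Replace $y$ by one of these; this changes neither $u(y)$
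nor $\delta(x,y)$. Define $T$, $N$ and $H$ from $w$. By Lemma~\ref{lem:slice},
we have $x,y\in N$ and
\begin{equation}
  \label{eq:average}
  x=Ay+rw\,,\qquad A=\sum_i\lambda_ih_i\,,\qquad h_i\in H\,.
\end{equation}
Thus the averaging map uses only the stabilizer, and $A^*w=w$.

Every pair with $\norm{x'-Ay'}\le r$ satisfies $\delta(x',y')\le r$. So $(x,y)$
maximizes $u(y')-u(x')$ subject to this single constraint, which is smooth at
$(x,y)$ with gradient $(w,-w)$. Hence
\begin{equation}
  \label{eq:lagrange}
  \nabla u(x)=\nabla u(y)=-\mu w\quad\text{for some } \mu\ge0\,.
\end{equation}
If $\mu=0$, then the Hessian of $u(y')-u(x')$ at $(x,y)$ is nonpositive on an
open half-space of directions. It is then nonpositive in all directions, and
\eqref{eq:goal} holds. So assume that $\mu>0$, and write
$\Delta=\Delta_N+\Delta_T$.

\emph{Normal directions.}
For $v\in N$, let
\[
  \phi(v)=\min\{u(v'+rw) : v'\in\conv(Hv)\}\,.
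\]
This function is bounded, continuous and decreasing with respect to $H$. Put
$m=u(y)-u(x)$. Since $\delta(v'+rw,v)\le r$ for each $v'$ in the minimum, the
maximality of $(x,y)$ gives
\[
  u(v)-m\le\phi(v)\le u(v+rw)\,.
\]
By Lemma~\ref{lem:slice} and the induction hypothesis, the theorem holds for
$H$ on $N\cap w^\perp$. Since $H$ fixes $w$, conditioning on the coordinate
along $w$ extends it to $N$. So if $Z_N$ is standard normal on $N$, then
\[
  \E u(y+\sigma Z_N)-m\le\E\phi(y+\sigma Z_N)
  \le\E\phi(Ay+\sigma Z_N)\le\E u(x+\sigma Z_N)\,.
\]
The two ends are equal at $\sigma=0$. Comparing their terms of order $\sigma^2$
gives $\Delta_Nu(y)\le\Delta_Nu(x)$.

\emph{Tangential directions.}
For $v\in N$, let $W(v)$ be the symmetric operator on $T$ with
$\ip{W(v)z}{z}=2\ip{Q(z)}{v}$. It is linear in $v$, and it satisfies $W(w)=I$
and $W(hv)=hW(v)h^{-1}$ for $h\in H$. Because $w$ maximizes $\ip{\cdot}{y}$ on
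$M$, expansion \eqref{eq:graph} shows that $W(y)$ is positive semidefinite.

For $\xi,\eta\in\mathfrak g$, the form $\ip{\xi v}{\eta w}=-\ip{v}{\xi\eta w}$
is symmetric, because $[\xi,\eta]w\in T$. Comparing the curve $e^{\tau\xi}w$
with \eqref{eq:graph} shows that its value at $\eta=\xi$ is
$2\ip{Q(\xi w)}{v}$. So the component of $\xi v$ in $T$ is $W(v)\xi w$. Given
$z\in T$, choose $\xi$ with $\xi w=z$. By the third part of
Lemma~\ref{lem:slice}, we may subtract an element of $\mathfrak h$ from $\xi$
so that
\[
  \xi w=z\quad\text{and}\quad\xi v=W(v)z\,.
\]
Invariance of $u$ implies $\nabla^2u(v)\,\xi v=\xi\,\nabla u(v)$. Combining
this with \eqref{eq:lagrange},
\[
  \nabla^2u(v)\,W(v)z=-\mu z\quad\text{for all } z\in T
  \text{ and } v\in\{x,y\}\,.
\]
So $W(x)$ and $W(y)$ are invertible, $W(y)$ is positive definite, and
\[
  \Delta_Tu(v)=-\mu\trace W(v)^{-1}\quad\text{for } v\in\{x,y\}\,.
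\]
The function $v\mapsto\trace W(v)^{-1}$ is convex and $H$-invariant on the set
where $W(v)$ is positive definite. Averaging therefore cannot increase it, and
by \eqref{eq:average},
\[
  \trace W(x)^{-1}=\trace\big(W(Ay)+rI\big)^{-1}
  \le\trace W(Ay)^{-1}\le\trace W(y)^{-1}\,.
\]
Thus $\Delta_Tu(y)\le\Delta_Tu(x)$. Adding the normal part proves
\eqref{eq:goal}.
\end{proof}

\subsection{Consequences}

The last inequality of the proof does not involve $f$, which is why one
argument serves every test. Conditioning on a random scale extends the
conclusion to Gaussian scale mixtures, such as the multivariate $t$
distribution.

\begin{corollary}
\label{cor:power}
Suppose that $G$ induces a cone ordering. We observe $\theta+\sigma Z$, where
$\sigma>0$ is independent of $Z$ and its law does not depend on $\theta$. Every
test with a decreasing Borel acceptance region has at least as much power at
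$\theta'$ as at $\theta$ whenever $\theta\preceq_G\theta'$.
\end{corollary}

For example, if $Z$ belongs to the Gaussian orthogonal ensemble and $\psi$ is
bounded, Borel and Schur-convex, then the expectation of $\psi$ at the
eigenvalues of $\theta+Z$ is Schur-convex in the eigenvalues of $\theta$.
Likewise, the cautious test of Section~\ref{sec:example} has power that
increases under weak majorization of the singular values of $\theta$.
Theorem~\ref{thm:matrices} shows that the Gaussian assumption in
Corollary~\ref{cor:power} cannot be weakened to a decreasing noise density:
take the acceptance region $F$, and noise uniform on $-F'$.

\section{Discussion}
\label{sec:discussion}

The convolution theorem is not a property of cone orderings, and the polarity
condition of \citet{fernando} is not sufficient for it. We have decided the
question for the real matrix orderings in every dimension. We have not listed
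all of the compact groups with the convolution property. Among irreducible
symmetric spaces, rank one is covered by \citet{eatonperlman77}, because the
orbits are spheres, and rank three or more is excluded by
Proposition~\ref{pro:symmetric}. In rank two our results exclude the root
system $A_2$ and the real $2\times q$ matrices, but they leave other cases
open, such as complex $2\times q$ matrices with $q\ge3$. Some disconnected
groups are also left open. One is $O(n)\times O(n)$, for $n\ge3$, acting on
$\Real^n\times\Real^n$ together with the exchange of the two factors.

There is also room between the two main theorems. For a cone ordering, the
convolution of two invariant convex bodies is decreasing by Mudholkar's
theorem, while that of two unions of pairs of such bodies need not be. We do
not know whether it is enough for just one factor to be log-concave.
Theorem~\ref{thm:gaussian} proves this for the Gaussian density. Nor do we know
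whether its conclusion characterizes cone orderings.

\appendix
\section{Additional proofs}
\label{sec:proofs}

We use one standard property of a compact smooth submanifold $M$. There is a
constant $c_0$ such that
\begin{equation}
  \label{eq:reach}
  \ip{\nu}{m-m_0}\le c_0\norm{\nu}\,\norm{m-m_0}^2
\end{equation}
for all $m,m_0\in M$ and all $\nu$ normal to $M$ at $m_0$.

\subsection{Proof of Lemma~\ref{lem:tube}}

\begin{proof}
Write $v\in\conv(M)$ as $v=\E m$ for a random $m\in M$, and let $m_0$ be a
nearest point of $M$ to $v$. Then $v-m_0$ is normal at $m_0$, and
\[
  \norm{v-m_0}^2\le\E\norm{m-v}^2=1-\norm{v}^2\,.
\]
Averaging \eqref{eq:reach} with $\nu=v-m_0$ gives
\[
  \norm{v-m_0}\le c_0\E\norm{m-m_0}^2
  =c_0\big(1-\norm{v}^2+\norm{v-m_0}^2\big)\le4c_0(1-\norm{v})\,.
\]
If $\norm{u-Rv}\le L$, then $R(1-\norm{v})\le R+L-\norm{u}$. This proves
\eqref{eq:tube} with $c=4c_0$.

By \eqref{eq:graph}, the points of $RM$ within $O(\sqrt R)$ of $Rw$ are those
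with coordinates $(z',-Q(z')+O(R^{-1/2}))$ for bounded $z'$. The squared
distance from $u$ to such a point is
\[
  R\norm{z-z'}^2+\norm{n+Q(z')+O(R^{-1/2})}^2\,.
\]
Taking $z'=z$ gives the upper bound in \eqref{eq:offset}. So under either
hypothesis $\dist(u,RM)$ is bounded. A nearest point then has the form above
with $z'=z+O(R^{-1/2})$, which gives the lower bound.
\end{proof}

\subsection{Proof of Proposition~\ref{pro:symmetric}}

\begin{proof}
We use the following standard facts \citep{helgason,bco}. There is an
orthogonal decomposition
$\X=\mathfrak a\oplus\bigoplus_{\gamma>0}\mathfrak p_\gamma$, indexed by the
positive restricted roots $\gamma\in\mathfrak a$. For a unit vector
$w\in\mathfrak a$, the space $T$ is the sum of the $\mathfrak p_\gamma$ with
$\ip{\gamma}{w}\ne0$, and the component of $Q(z)$ in $\mathfrak a$ is
\begin{equation}
  \label{eq:roots}
  \sum_\gamma\frac{\norm{z_\gamma}^2}{2\ip{\gamma}{w}}\,\gamma\,.
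\end{equation}
If $\alpha$ is the only positive root orthogonal to $w$, then the identity
component $H^0$ of $H$ fixes $\mathfrak a\cap\alpha^\perp$ pointwise, and is
transitive on the unit sphere of $V=\Real\alpha\oplus\mathfrak p_\alpha$.

Let $\alpha$ and $\beta$ be simple roots at an angle of $2\pi/3$. The positive
roots in their span are $\alpha$, $\beta$ and $\alpha+\beta$. These are
conjugate under the Weyl group, so they have a common length and a common
multiplicity $m$. Choose $w$ orthogonal to $\alpha$ and having positive inner
product with every other simple root. Let $b=Q(z_0)$ for a nonzero
$z_0\in\mathfrak p_\beta$, and let $a$ be the average of $b$ over $H^0$. Then
$a\preceq_H b$, and $a$ is a positive multiple of $\beta+\alpha/2$. By
Theorem~\ref{thm:obstruction}, it is enough to show that $a\notin Q(T)$.

Suppose that $Q(z)=a$. By \eqref{eq:roots}, the space
$T_0=\mathfrak p_{\alpha+\beta}\oplus\mathfrak p_\beta$ consists of exactly
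those vectors whose image under $Q$ is orthogonal to
$\mathfrak a\cap\{\alpha,\beta\}^\perp$. So $T_0$ is $H^0$-invariant, and
$0\ne z\in T_0$. For $\nu\in V$, let $J_\nu$ be the symmetric operator on $T_0$
that represents $\ip{Q(\cdot)}{\nu}$. By \eqref{eq:roots},
$J_{\alpha/\norm{\alpha}}$ equals $\rho I$ on $\mathfrak p_{\alpha+\beta}$ and
$-\rho I$ on $\mathfrak p_\beta$, for some $\rho>0$. Transitivity gives
$J_\nu^2=\rho^2\norm{\nu}^2I$ for every $\nu\in V$. So an orthonormal basis of
$V$ that begins with $\alpha/\norm{\alpha}$ yields anticommuting invertible
symmetric operators $J_0,J_1,\dots,J_m$.

Since $a\perp V$, we have $\ip{J_iz}{z}=0$ for every $i$. Split $z=z_++z_-$
according to the eigenspaces of $J_0$. The equation for $i=0$ gives
$\norm{z_+}=\norm{z_-}\ne0$. The vectors $J_1z_+,\dots,J_mz_+$ are nonzero and
orthogonal, and they lie in the $m$-dimensional space $\mathfrak p_\beta$. So
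they span it. But $2\ip{J_iz_+}{z_-}=\ip{J_iz}{z}=0$ for $i\ge1$, which forces
$z_-=0$. This is a contradiction.

Finally, every connected Dynkin diagram with at least three vertices has a
simple edge, and hence two simple roots at an angle of $2\pi/3$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:slice}}

\begin{proof}
Call $a$ and $b$ \emph{aligned} if $\ip{a}{gb}\le\ip{a}{b}$ for all $g\in G$.
Each orbit meets $D$ only once, because $a,ga\in D$ and \eqref{eq:cone} imply
$\norm{a}^2\le\ip{ga}{a}$. We need two further facts. The first is due to
\citet{lewis}, and we include a proof for completeness.

(i) \emph{If $a$ and $b$ are aligned, then $ga,gb\in D$ for some $g\in G$.}
Let $a',b'\in D$ lie in the orbits of $a$ and $b$. Then
$\ip{a'}{b'}=\ip{a}{b}$. Choose $g$ with $s=g(a+b)\in D$. By \eqref{eq:cone},
\[
  \norm{s}^2=\ip{s}{ga}+\ip{s}{gb}\le\ip{s}{a'+b'}
  \le\norm{s}\norm{a'+b'}=\norm{s}^2\,.
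\]
So $s=a'+b'$ and $\ip{a'+b'}{ga}=\ip{a'+b'}{a'}$. Applying \eqref{eq:cone} to
each summand forces $\ip{a'}{ga}=\norm{a'}^2$. Thus $ga=a'$ and $gb=b'$.

(ii) \emph{If $\nu$ is normal to the orbit of $v$ at $v$, then $v$ and
$v+\epsilon\nu$ are aligned for small $\epsilon>0$.} This follows from
\eqref{eq:reach} and the identity $\ip{v}{v-gv}=\norm{gv-v}^2/2$.

Replacing $D$ by one of its images under $G$, assume that $w\in D$. Any vector
aligned with $w$ lies in $N$, by differentiation at the identity. In
particular, $D\subseteq N$. A maximizer $y$ of $\ip{\cdot}{w}$ on an orbit is
aligned with $w$. By (i), some $g$ sends both $y$ and $w$ into $D$. Then
$gw=w$, and $gy$ is the unique point of the orbit in $D$. This proves the first
assertion.

Let $D_1$ be the closure of $D+\Real w$. For $v\in N$, facts (ii) and (i) give
$h\in H$ with $h(w+\epsilon v)\in D$, so $hv\in D_1$. Inequality
\eqref{eq:cone} holds for $H$ on $D_1$, because $H$ fixes $w$. Thus $H$ induces
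a cone ordering on $N$ with cone $D_1$, and on $N\cap w^\perp$ with cone
$D_1\cap w^\perp$. This proves the second assertion.

Differentiating \eqref{eq:cone} shows that $\ip{\xi a}{b}=0$ for all
$\xi\in\mathfrak g$ and $a,b\in\spn D$. Let $v\in N$, and let $\nu\in N$ be
orthogonal to $\mathfrak h v$. Applying (ii) and (i) to $H$ and $D_1$, we find
$h\in H$ with $hv$ and $h(v+\epsilon\nu)$ in $D_1\subseteq\spn D$. Hence
$\ip{\xi hv}{h\nu}=0$ for all $\xi\in\mathfrak g$. Since
$h^{-1}\mathfrak g h=\mathfrak g$, it follows that $\nu\perp\mathfrak g v$. This
proves the third assertion.
\end{proof}

\end{document}
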